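\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Dimensions of Hermitian cusp forms]
{A dimension formula for Hermitian cusp forms of degree two
over every imaginary quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
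We determine the dimension of the space of Hermitian cusp forms of degree two
for the full modular group of an arbitrary imaginary quadratic field,
in all scalar and vector valued weights with $k\geq 4$.
Such formulae were known for five fields in scalar weight.
We also establish the correspondence with algebraic modular forms on the compact
group $SO(6)$ conjectured by Ibukiyama and Williams \cite{IW},
with the exceptional eigenforms on both sides described by their $L$-functions
and counted exactly.
The proof uses the root system $E_7$ and the multiplicity formula of
Arthur \cite{Art} and Ta\"ibi \cite{Tai19}.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field with discriminant $\Delta$
and ring of integers $\cO$.
The Hermitian modular group of degree two is
\[ \Gamma_K=\left\{ g\in SL_4(\cO)\ \left|\ {}^t\overline{g}
\begin{pmatrix}0&-1_2\\1_2&0\end{pmatrix}g
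=\begin{pmatrix}0&-1_2\\1_2&0\end{pmatrix}\right.\right\}. \]
Theorem \ref{thm:main} gives the dimension of the space $S_{k,i,j}(\Gamma_K)$
of cusp forms of weight $\det^k\otimes(\Sym^i\boxtimes\Sym^j)$
for all $K$, all $k\geq4$ and all $i,j\ge0$.
As an illustration, let $\Delta=-p$ with $p>7$ prime, and put $S_k=S_{k,0,0}$. Then
\begin{align*}
\dim S_4(\Gamma_K)&=\frac{B_3(-p)}{17280}+\frac{B_2(p)}{384}+\frac{B_2(3p)}{288}
+\frac{h(-8p)}{16}+\frac{h(-12p)}{48}+\frac{h(-5p)}{10}\\
&\quad+\Big\{\frac{15}{128}\big(1-\chi_{-p}(2)\big)
+\frac1{18}\big(1-\chi_{-p}(3)\big)\Big\}h(-p)-1 .
\end{align*}
Here $\chi_m$ and $h(m)$ are the primitive character and the class number of
$\bQ(\sqrt m)$, and $B_r(m)$ is the generalized Bernoulli number $B_{r,\chi_m}$.

Until now the dimensions have been obtained one field at a time.
Eie \cite{Eie} applied the Selberg trace formula for $\Delta=-4$.
The graded rings of scalar valued forms were described by
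Aoki \cite{Aok} and Dern and Krieg \cite{DK03}, \cite{DK04} for $\Delta=-3,-4,-8$,
and by Williams \cite{Wil} for $\Delta=-7,-11$.
The resulting five Hilbert series are collected in \cite[Section 2]{IW},
where the one for $\Delta=-8$ is worked out and further references are given.
For the other fields only the main term as $k\to\infty$ was available.

Our second aim is a conjecture of Ibukiyama and Williams \cite{IW}.
From these series and from computations of eigenvalues, they predicted
that the Hermitian cuspidal eigenforms which are not Miyawaki lifts
correspond bijectively, with the same $L$-functions,
to the algebraic eigenforms on a compact $SO(6)$ which are not Yoshida lifts.
This is an analogue of Eichler's correspondence,
and of the correspondence between paramodular forms and quinary lattices
(see \cite{DPRT}).
We prove it in Theorem \ref{thm:corr}, for vector valued forms as well.
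The two kinds of lifts are defined there by the shape of their $L$-functions.
When $\Delta$ is divisible by more than one prime,
they have to include lifts of Hilbert modular forms (Remark \ref{rem:lifts}).

The proof has two parts.
In the first we compute the dimension on the compact side
as a sum over the characteristic polynomials of torsion elements,
as Hashimoto and Ibukiyama \cite{HI80} did for quaternion hermitian lattices.
The local embedding numbers which this usually requires can be avoided.
Our lattices are the orthogonal complements of $\cO$ in $E_8$,
so all the torsion elements, for all $K$ at once, lie in the Weyl group of $E_7$.
Describing a genus by orthogonal complements is a method of Kneser
(see \cite{CT} for a recent use).
In the second part we compare the two sides by the multiplicity formula.
Chenevier and Renard \cite{CR} and Ta\"ibi \cite{Tai17} used this formula
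to count forms on groups which are unramified at every prime.
Our groups ramify at the divisors of $\Delta$, wildly if $\Delta$ is even,
and we have to locate the spherical representations in the local packets
at these primes.

Section \ref{sec:pre} introduces the groups and the spaces of forms,
and section \ref{sec:main} contains the two theorems.
The two parts of the proof occupy sections \ref{sec:torsion} and \ref{sec:endo}.
In section \ref{sec:ex} we tabulate some dimensions
and compare them with the known ones.

\section{Preliminaries}\label{sec:pre}

\subsection{Hermitian cusp forms}
The group $\Gamma_K$ acts by $g\langle Z\rangle=(AZ+B)(CZ+D)^{-1}$
on the set of $Z\in M_2(\bC)$ for which
$(Z-{}^t\overline Z)/2\sqrt{-1}$ is positive definite.
Let $S_{k,i,j}(\Gamma_K)$ be the space of holomorphic cusp forms $F$ on this domain,
with values in $\Sym^i\bC^2\otimes\Sym^j\bC^2$, such that
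\[ F(g\langle Z\rangle)=\det(CZ+D)^k\,
\big(\Sym^i(CZ+D)\otimes\Sym^j(\overline C\,{}^tZ+\overline D)\big)F(Z) \]
for all $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma_K$.
It is zero when $i+j$ is odd, and $Z\mapsto{}^tZ$ interchanges $i$ and $j$.
So we assume throughout that
$k\geq4$, $i\geq j\geq0$ and $i\equiv j \bmod 2$. We put
\[ \lambda=\Big(k-4+\frac{i+j}2,\ \frac{i+j}2,\ \frac{i-j}2\Big),\qquad
(x_1,x_2,x_3)=\lambda+(2,1,0). \]

\subsection{The orthogonal groups}\label{subsec:orth}
Our lattices carry an integral quadratic form $q$, with $(v,v)=2q(v)$.
Let $U$ be the hyperbolic plane.
For a quadratic algebra $E$ with maximal order $\cO_E$ and norm $\mathrm N$, put
\[ M=U^{n-1}\perp(\cO_E,-\mathrm N),\qquad G=SO(M\otimes\bQ). \]
The main case is $n=3$, $E=K$.
We also need the case where $n=2$ and $E$ is a real quadratic field
or $\bQ\times\bQ$.
The spin group is $SU(2,2)$, respectively $SL_2(E)$.
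The group $G$ is quasi-split, with a Borel subgroup $TN$ where
$T=\mathbb G_m^{n-1}\times E^1$.
Its root subgroups consist of the maps
\[ v\mapsto v+(v,e)u-(v,u)e-q(u)(v,e)e, \]
where $e$ is a standard basis vector of one copy of $U$, and $u$ is either
a multiple of a standard basis vector of another copy or an element of $E$.
Thus they are parametrized by $\bQ$ or by $E$,
and opposite root subgroups generate an image of $SL_2(\bQ)$ or $SL_2(E)$.

Let $\cK_p$ be the subgroup of $SO(M_p)$ which acts trivially on $M_p^*/M_p$,
and let $\cK=\prod_p\cK_p$.

\begin{lemma}\label{lem:K}
The group $\cK_p$ is a special parahoric subgroup of $G(\bQ_p)$.
It meets each root subgroup in the elements with integral parameter,
and it meets $T$ in
$T_1=(\bZ_p^\times)^{n-1}\times\{u/\overline u\mid u\in\cO_{E,p}^\times\}$.
Its spinor norms are exactly the classes of units.
If $p$ ramifies in $E$, then $SO(M_p)/\cK_p$ has order two and is detected
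by the valuation of the spinor norm. Otherwise it is trivial.
\end{lemma}
\begin{proof}
A root element preserves $M_p$ exactly when its parameter is integral,
and then it lies in $\cK_p$.
These elements generate the image $H$ of the stabilizer of a special vertex
in the spin group.
The stabilizer of this vertex in $G(\bQ_p)$ is $T_cH$,
where $T_c$ is the maximal compact subgroup of $T(\bQ_p)$.
It is a maximal compact subgroup and preserves $M_p$, so it equals $SO(M_p)$.
The parahoric subgroup of the vertex is $T_1H$.
If $p$ is unramified, then $T_c=T_1$ and $M_p^*=M_p$.
If $p$ is ramified and $\varpi$ is a prime element, then $T_c/T_1$ is generated by
$\varpi/\overline\varpi$, and $M_p^*/M_p\simeq\cO_{E,p}/(\varpi-\overline\varpi)$.
On this module $u/\overline u$ acts trivially for a unit $u$,
and $\varpi/\overline\varpi$ does not.
Hence $\cK_p=T_1H$. Finally, the spinor norm of $u/\overline u$ is $\mathrm N(u)$.
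\end{proof}

By the lemma and strong approximation, $G(\bA)=G(\bQ)G(\bR)^0\cK$,
and the group $G(\bQ)\cap G(\bR)^0\cK$ has trivial spinor norm.
This group is the image of $\Gamma_K$ for $n=3$ (cf.\ \cite{KRW}),
and of $SL_2(\cO_E)$ for $n=2$.
A discrete automorphic representation which is tempered at infinity
is cuspidal \cite{Wal}. Therefore
\begin{equation}\label{eq:dict}
S_{k,i,j}(\Gamma_K)\simeq
\mathrm{Hom}_{G(\bR)}\big(\pi_\infty,L^2(G(\bQ)\backslash G(\bA)/\cK)\big),
\end{equation}
where $\pi_\infty$ is the holomorphic discrete series of $SO(2,4)$
with Harish-Chandra parameter $(x_1,x_2,x_3)$.
For $n=2$ and the parameter $(x,y)$, the right hand side is the space
of Hilbert cusp forms of weight $(x+y+1,x-y+1)$ for $SL_2(\cO_E)$.

Let $\cH$ be the restricted tensor product over all $p$ of the algebras of
compactly supported functions on $\cK_p\backslash G(\bQ_p)/\cK_p$
which are invariant under conjugation by $O(M_p)$.
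It is commutative \cite{HR}, and it contains the Atkin--Lehner involutions
given by $SO(M_p)/\cK_p$.
An eigenform $F$ for $\cH$ has a standard $L$-function $L(s,F)$ of degree $2n$,
which we normalize to have centre $1/2$.
For $n=3$ it is the degree six $L$-function of \cite{IW}, up to a shift.
For $n=2$ it is an Asai $L$-function,
or a Rankin--Selberg $L$-function if $E=\bQ\times\bQ$.

\subsection{The compact twist}\label{subsec:compact}
Let $n=3$, and regard $\cO$ as a lattice with the form $\mathrm N$.
It is maximal, so all its embeddings into integral lattices are primitive.
By gluing $(\cO,\mathrm N)$ to $(\cO,-\mathrm N)$ we embed $\cO$ in $U^4$
with orthogonal complement $M$.
The lattice $E_8$ is alone in its genus and is isometric to $U^4$ over every $\bZ_p$,
so $\cO$ also embeds in $E_8$.
Fix an embedding and let $L$ be its complement.
By Witt's theorem for unimodular $\bZ_p$-lattices \cite[\S4]{Kne},
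we have $L_p\simeq M_p$ for all $p$.
Thus $G'=SO(L\otimes\bQ)$ is compact at infinity,
and we may identify $G'(\bA_f)$ with $G(\bA_f)$.

Let $V_\lambda$ be the representation of $SO(6)$ of highest weight $\lambda$, and put
\[ \fM_\lambda=\{f:G'(\bA_f)/\cK\to V_\lambda\mid
f(\gamma g)=\gamma f(g)\ \text{for all }\gamma\in G'(\bQ)\}. \]
This is an $\cH$-module. By Lemma \ref{lem:K}, it is the direct sum,
over the spinor characters at the divisors of $\Delta$,
of the spaces of algebraic modular forms for the genus of $L$.

\section{Main result}\label{sec:main}

For $m<0$ let $w(m)$ be the number of units of $\bQ(\sqrt m)$,
and put $h'(m)=2h(m)/w(m)$.
If $m$ is a square, then $\chi_m=1$ and $B_2(m)=1/6$.
The symbol $[a,b,c]$ stands for $a$, $b$ or $c$ according as
$\Delta$ is odd, $\Delta\equiv4\bmod 8$ or $8\mid\Delta$.
The symbol $\langle a,b\rangle$ stands for $a$ if $3\nmid\Delta$,
and for $b$ if $3\mid\Delta$.

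For the characteristic polynomial $f$ of an element of $SO(6)$,
write $1/f(X)=\sum_m p_mX^m$, with $p_m=0$ for $m<0$, and put
\[ t(f)=c\cdot\det\big(p_{\lambda_a-a+b}-p_{\lambda_a-a-b}\big)_{1\leq a,b\leq3}, \]
where $c=1$ if $i=j$ and $c=1/2$ otherwise.
By Weyl's formula, $t(f)$ is the mean of the characters of highest weights
$(\lambda_1,\lambda_2,\pm\lambda_3)$ at that element.
For $i=j=0$ it is $p_{k-4}-p_{k-6}$.

For a fundamental discriminant $D<0$ and an integer $m\geq0$, let $\Xi_m(D)$ be the set
of everywhere unramified Hecke characters of $\bQ(\sqrt D)$
with infinite component $(z/\overline z)^m$.
Its cardinality $h_m(D)$ is $h(D)$ if $w(D)\mid 2m$, and $0$ otherwise.
For a fundamental discriminant $D>0$, let $s_D(a,b)$ be the dimension of the space
$S_D(a,b)$ of Hilbert cusp forms of weight $(a,b)$ for $SL_2(\cO_{\bQ(\sqrt D)})$.
We allow $D=1$, with $S_1(a,b)=S_a(SL_2(\bZ))\otimes S_b(SL_2(\bZ))$.
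The notation $\Delta=D_1D_2$ always refers to a factorization into coprime
fundamental discriminants with $D_1<0<D_2$.

\begin{theorem}\label{thm:main}
For every $K$ and all $k\geq4$, $i\geq j\geq 0$ with $i\equiv j\bmod2$,
\[ \dim S_{k,i,j}(\Gamma_K)=\sum_{l=0}^{10}H_l+I_1+I_2+I_3 , \]
where the terms are defined below.
\end{theorem}

For $1\leq l\leq10$ we have $H_l=a_l\,t(f_l)$, where $f_l$ and $a_l$ are as follows
and $\Phi_m$ is the $m$-th cyclotomic polynomial.
\[ \renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l}
l&f_l&a_l\\ \hline
1&\Phi_1^6&\frac1{17280}B_3(\Delta)\\
2&\Phi_1^4\Phi_2^2&\frac1{384}B_2(-\Delta)\,[1,\ 57-18\chi_{-\Delta}(2),\ 9]\\
3&\Phi_1^4\Phi_3&\frac1{288}B_2(-3\Delta)\,\langle1,\ 19-3\chi_{-3\Delta}(3)\rangle\\
4&\Phi_1^2\Phi_2^4&\frac1{384}h'(\Delta)(1-\chi_\Delta(2))\,[1,13,13]\\
5&\Phi_1^2\Phi_4^2&\frac1{32}h'(\Delta)(1-\chi_\Delta(2))\\
6&\Phi_1^2\Phi_2^2\Phi_6&\frac1{12}h'(\Delta)(1-\chi_\Delta(2))\\
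7&\Phi_1^2\Phi_3^2&\frac1{18}h'(\Delta)(1-\chi_\Delta(3))\\
8&\Phi_1^2\Phi_2^2\Phi_4&\frac1{16}h'(2\Delta)(1-\chi_{2\Delta}(2))\,[1,3,7]\\
9&\Phi_1^2\Phi_2^2\Phi_3&\frac1{48}h'(3\Delta)(1-\chi_{3\Delta}(2))\,[1,3,3]\,
\langle1,\ 7-\chi_{3\Delta}(3)\rangle\\
10&\Phi_1^2\Phi_5&\frac1{10}h'(5\Delta)(1-\chi_{5\Delta}(5))
\end{array} \]
We have $H_0=0$ unless $\Delta=-3,-4,-7,-8,-15$ or $-24$.
In these cases let $R$ be the root system
$E_6$, $D_6$, $A_6$, $D_5+A_1$, $A_4+A_2$ or $A_3+A_2+A_1$ respectively. Then
\[ H_0=\frac2{\# W(R)}\sum_{w\in W(R),\ \det(1-w)\neq0}t\big(\det(X-w)\big). \]
Finally,
\begin{align*}
I_1&=\sum_{\Delta=D_1D_2}h_{(i-j)/2}(D_1)\,s_{D_2}(k+i+j,\ k-2),\\
I_2&=-\sum_{\Delta=D_1D_2}h_{(i+j)/2+1}(D_1)\,s_{D_2}(k+i-1,\ k+j-1),\\
I_3&=\begin{cases}0&\text{if }k>4,\\ -1&\text{if }k=4,\ i=0,\\
-h_{(i-j)/2}(\Delta)\dim S_{i+j+4}(SL_2(\bZ))&\text{if }k=4,\ i>0.\end{cases}
\end{align*}
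The dimensions of spaces of Hilbert cusp forms are classical
(see \cite{Shi}, \cite{vdG}).
If $\Delta$ has only one prime divisor, then $D_2=1$
and only elliptic cusp forms occur.

To state the correspondence, consider an eigenform $F$ in
$S_{k,i,j}(\Gamma_K)$ or in $\fM_\lambda$ such that, at almost all primes,
\[ L(s,F)=L(s,\eta)L(s,g) \]
for some $\Delta=D_1D_2$, a character $\eta$ and an eigenform $g$.
We say that $F$ is
\begin{itemize}
\item of \emph{Miyawaki type} if $\eta\in\Xi_{x_3}(D_1)$ and $g\in S_{D_2}(k+i+j,k-2)$,
\item of \emph{Yoshida type} if $\eta\in\Xi_{x_2}(D_1)$ and $g\in S_{D_2}(k+i-1,k+j-1)$.
\end{itemize}
For $k=4$, we call an eigenform $F\in\fM_\lambda$ \emph{degenerate}
if $\lambda=0$ and $F$ is constant, or if
$L(s,F)=L(s,\eta)L(s+\frac12,f)L(s-\frac12,f)$
with $\eta\in\Xi_{x_3}(\Delta)$ and $f\in S_{i+j+4}(SL_2(\bZ))$.

\begin{theorem}\label{thm:corr}
Let $S^{\rm Mi}\subset S_{k,i,j}(\Gamma_K)$ be spanned by the eigenforms of
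Miyawaki type. Let $\fM^{\rm Yo}$ and $\fM^{\rm deg}$ be the subspaces of $\fM_\lambda$
spanned by the eigenforms of Yoshida type and by the degenerate ones.
Then there is an isomorphism of $\cH$-modules
\[ S_{k,i,j}(\Gamma_K)/S^{\rm Mi}\simeq
\fM_\lambda/(\fM^{\rm Yo}\oplus\fM^{\rm deg}), \]
and $\dim S^{\rm Mi}=I_1$, $\dim\fM^{\rm Yo}=-I_2$, $\dim\fM^{\rm deg}=-I_3$.
\end{theorem}

\begin{remark}\label{rem:lifts}
(1) The isomorphism preserves $L$-functions and Atkin--Lehner signs.

(2) For $i=j=0$, $D_2=1$ and $\eta=1$, the $L$-function of Miyawaki type is
$\zeta_K(s)$ times a Rankin--Selberg $L$-function.
This is the shape observed in \cite{IW} for the lifts of Atobe and Kojima \cite{AK}.
We prove that eigenforms with these $L$-functions exist.
We make no claim on the non-vanishing of the integrals of \cite{AK}.

(3) The factorizations with $D_2>1$ cannot be left out.
For instance, $-15=(-3)\cdot5$ gives Hermitian eigenforms attached to
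Hilbert cusp forms over $\bQ(\sqrt5)$,
and by subsection \ref{subsec:I12} they have no partner in $\fM_\lambda$.
\end{remark}

Section \ref{sec:torsion} shows that $\dim\fM_\lambda=\sum_lH_l$,
and section \ref{sec:endo} proves Theorem \ref{thm:corr}.
Together they give Theorem \ref{thm:main}.

\section{The contribution of torsion elements}\label{sec:torsion}

Let $W$ be the Weyl group of $E_7$ and $W^+$ its subgroup of determinant $1$,
which has order $1451520$. Put
\[ Y=\{v\in E_7^*\mid 2(v,v)=|\Delta|\}. \]
For $w\in W^+$, let $Y^w$ be the set of its fixed points in $Y$,
and let $f_w=\det(X-w)/(X-1)$.

\begin{proposition}\label{prop:E7}
We have
$\displaystyle\dim\fM_\lambda=\frac1{\#W^+}\sum_{w\in W^+}\#Y^w\cdot t(f_w)$.
\end{proposition}
\begin{proof}
Let $\mathcal E$ be the set of even unimodular lattices in $E_8\otimes\bQ$
which contain $\cO$.
For $\Lambda\in\mathcal E$, Witt's theorem gives an isometry
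$E_8\otimes\bZ_p\to\Lambda_p$ which is the identity on $\cO$.
We can make it proper by the reflection in a vector of $L_p$ with $q=1$.
So $G'(\bA_f)$ is transitive on $\mathcal E$.
An isometry of $L_p$ extends to $E_8\otimes\bZ_p$ by the identity of $\cO$
exactly when it is trivial on $L_p^*/L_p$.
Hence $\mathcal E=G'(\bA_f)/\cK$.

Every $\Lambda\in\mathcal E$ is properly isometric to $E_8$.
By Witt's theorem over $\bQ$, the $G'(\bQ)$-orbits on $\mathcal E$ therefore
correspond to the $SO(E_8)$-orbits of embeddings $\cO\to E_8$,
with the same stabilizers.
The image of $1$ is a root. The group $SO(E_8)$ is transitive on the roots,
and the stabilizer of a root $r$ is $W^+$.
Write $\cO=\bZ+\bZ\omega$, where $\omega=(e+\sqrt\Delta)/2$ and $e\in\{0,1\}$.
If $1\mapsto r$, then $\omega\mapsto v+er/2$ with $v\in Y$.
Every $v\in Y$ occurs, because $2(v,v)$ is $0\bmod 4$ on $E_7$ and $3\bmod4$
on the other coset in $E_7^*$. Thus
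\[ \fM_\lambda\simeq\bigoplus_{v\in W^+\backslash Y}V_\lambda^{W^+_v}, \]
where the stabilizer $W_v^+$ acts through the oriented space $v^\perp$.
Now express each dimension as the average of a character.
Replacing $v$ by $-v$ reverses the orientation,
so the character of $V_\lambda$ may be replaced by $t$.
\end{proof}

\begin{remark}
The stabilizer $W_v$ is a reflection group on $v^\perp$.
If it has degrees $d_1(v),\dots,d_6(v)$ and contains $\nu(v)$ reflections,
then the same decomposition gives
\begin{equation}\label{eq:molien}
\sum_{m\geq0}\dim\fM_{(m,0,0)}X^m=\sum_{v\in Y\text{ dominant}}
\frac{(1-X^2)(1+X^{\nu(v)})}{\prod_{a=1}^6(1-X^{d_a(v)})}.
\end{equation}
\end{remark}

The fixed space of $w\in W^+$ is the orthogonal complement of a parabolic
root subsystem $R$ of rank $0$, $2$, $4$ or $6$,
and $w$ is an element of $W(R)$ without the eigenvalue $1$ on the span of $R$.

\subsection{The contribution $H_0$}
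Suppose that $R$ has rank $6$ and $v\in Y^w$.
Since $\Delta$ is fundamental, $v$ is primitive in $E_7^*$.
So it is conjugate to a fundamental weight.
The values of $2(v,v)$ on the seven fundamental weights are $3,4,7,8,12,15,24$,
and $-12$ is not fundamental.
The other six have the stabilizers $W(R)$ listed in section \ref{sec:main}.
The orbit of $v$ has $2\#W^+/\#W(R)$ elements, and we obtain $H_0$.

\subsection{The contributions $H_1,\dots,H_{10}$}
There are twelve conjugacy classes in $W^+$ with $\mathrm{rank}\,R\leq4$
\cite[Table 10]{Car}.
They are listed below, with the index $l$ such that $f_w=f_l$
and the order $z$ of the centralizer in $W^+$.
The lattice $\Lambda$ is the complement of $R$ in $E_8$,
and $\Lambda_{12}$ is the complement of $A_2$ in $D_6$, of determinant $12$.
The fixed lattice of $w$ in $E_7^*$ is the projection of $\Lambda$ to $r^\perp$.
Writing it in the usual coordinates, we see that $\#Y^w$ is the number of
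integral representations of $|\Delta|$ by the form in the last column.
Parity conditions which follow from $|\Delta|\equiv0,3\bmod4$ have been dropped.
\[ \begin{array}{c|c|c|c|l}
R&l&z&\Lambda&\text{form}\\ \hline
\emptyset&1&1451520&E_8&2(v,v),\ v\in E_7^*\\
2A_1&2&1536&D_6&u^2+2(a^2+b^2+c^2+d^2)\\
A_2&3&2160&E_6&\frac12(y_1^2+\dots+y_6^2)\\
4A_1&4&384&4A_1&4(a^2+b^2+c^2)\\
D_4&4,5,6&4608,384,144&D_4&a^2+2b^2+2c^2\\
2A_2&7&108&2A_2&3a^2+4(b^2+bc+c^2)\\
(A_3+A_1)_1&8&192&A_3+A_1&2(a^2+b^2+c^2)\\
(A_3+A_1)_2&8&32&A_3+A_1&a^2+2b^2+4c^2\\
A_2+2A_1&9&48&\Lambda_{12}&a^2+2b^2+6c^2\\
A_4&10&30&A_4&2(a^2+b^2+c^2)+(a+b+c)^2
\end{array} \]
In the third row the $y_a$ have the same parity and sum zero.
The two rows for $A_3+A_1$ correspond to $r\in A_1\subset\Lambda$
and $r\in A_3\subset\Lambda$.
Let $a_l'$ be the sum of $\#Y^w/z$ over the classes with $f_w=f_l$.
It remains to show that $a_l'=a_l$.

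\begin{lemma}\label{lem:siegel}
Let $\Lambda$ be one of these lattices, of rank $2m$,
and put $d=(-1)^m\Delta\det\Lambda$. The number of embeddings $\cO\to\Lambda$ is
\[ c(\Lambda)\,B_{m-1}(d)\prod_{p\mid\det\Lambda}c_p(\Lambda,K\otimes\bQ_p), \]
where each factor $c$, $c_p$ depends only on the indicated arguments.
\end{lemma}
\begin{proof}
A lattice in the genus of $\Lambda$ can be glued to the root lattice of $R$
to give $E_8$. So it is the complement of a parabolic subsystem of type $R$.
In $E_8$ all such subsystems are conjugate, hence $\Lambda$ is alone in its genus.
By Siegel's theorem (see \cite{Kit}), the number of embeddings is a constant times
$|\Delta|^{m-3/2}\prod_p\alpha_p$, where the local density $\alpha_p$ depends only on
$\Lambda$ and $K\otimes\bQ_p$.
For $p\nmid\det\Lambda$, since all embeddings are primitive,
$\alpha_p$ is given by the usual count modulo $p$:
\[ \alpha_p=\big(1-\chi_{d/\Delta}(p)p^{-m}\big)\big(1-p^{2-2m}\big)
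\big(1-\chi_d(p)p^{1-m}\big)^{-1}. \]
The ratio of $|\Delta|$ to the conductor of $\chi_d$ is a product of local factors
at the divisors of $\det\Lambda$.
The functional equation for $L(m-1,\chi_d)$ now gives the assertion.
\end{proof}

The number $\#SO(E_8)\cdot a'_l$ counts the pairs consisting of an element of $SO(E_8)$
with characteristic polynomial $\Phi_1^2f_l$ and an embedding of $\cO$
into its fixed lattice.
Also $B_1(d)=-h'(d)$ for $d<0$.
So by Lemma \ref{lem:siegel}, the quotient $a_l'/B_{m-1}(d)$ is constant for $l=1$.
It is a function of $K\otimes\bQ_2$ for $l=2,4,5,6,8$,
of $K\otimes\bQ_3$ for $l=3,7$, and of $K\otimes\bQ_5$ for $l=10$.
For $l=9$ it is a function of $K\otimes\bQ_2$ times a function of $K\otimes\bQ_3$.
The quotients $a_l/B_{m-1}(d)$ have the same properties,
so finitely many values decide the equality. Direct counting gives these values
of $\#Y^w$.
\[ \begin{array}{c|ccccccccccc}
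|\Delta|&3&4&7&8&11&15&19&20&24&40&56\\ \hline
\emptyset&56\\
2A_1&16&26&64&72&&&&240&432&1008&1440\\
A_2&20&30&&90&&132\\
4A_1&0&6&0&12&&&&24&24&24&48\\
D_4&8&6&0&12&&&&24&24&24&48\\
2A_2&2&6&&0&&12\\
(A_3+A_1)_1&0&12&0&6&&&&24&8&24&0\\
(A_3+A_1)_2&4&4&8&6&&&&8&8&24&0\\
A_2+2A_1&4&2&4&6&4&12&4&0&18&12&12\\
A_4&6&6&&&&2&&0
\end{array} \]
In each row the chosen fields realize every quadratic algebra
over the relevant $\bQ_p$. There are eight of these for $p=2$, and four for $p=3,5$.
For $l=9$, join $K\otimes\bQ_2$ to $K\otimes\bQ_3$ for each of the ten non-zero entries.
The resulting graph is connected and contains all the algebras
except $\bQ_2(\sqrt{-5})$, whose factor is zero by the entry at $20$.
So the product function is determined as well.

Now $B_3(-3)=2/3$, and
\[ B_2(m)=2,\ 4,\ \tfrac45,\ 12,\ 16,\ 28,\ 40\quad\text{for }m=2,3,5,6,7,10,14. \]
With these values and the class numbers, one finds $a'_l=a_l$ at every entry.
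This proves $\dim\fM_\lambda=\sum_{l=0}^{10}H_l$.

\section{The contribution of endoscopic parameters}\label{sec:endo}

\subsection{The multiplicity formula}
We first state the results that we quote.
The classification of \cite{Art} relied on statements which have since been
supplied by \cite{AGIKMS} and \cite{HD}.

Let $G$ be as in subsection \ref{subsec:orth}, and let $\chi$ be the character of $E$.
Let $\delta\in E$ be a square root of the discriminant with trace zero.
It generates the different.
With the standard character $\mathbf e$ of $\bA/\bQ$, define a Whittaker datum $\fw$
by the characters $\mathbf e(u)$ and $\mathbf e(\mathrm{Tr}(u/\delta))$
of the simple root subgroups parametrized by $\bQ$ and $E$ respectively.
At every prime, the conductor of each of them is exactly the ring of integers.
We normalize all packets by $\fw$,
and regard $G'$ as the pure inner twist of $G$ given by $L\otimes\bQ$.
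This twist is trivial at all finite places.

A \emph{parameter} is a formal sum $\psi=\boxplus_a\tau_a[d_a]$ of distinct terms.
Here $\tau_a$ is a self-dual cuspidal representation of $GL_{n_a}(\bA)$,
orthogonal if $d_a$ is odd and symplectic if $d_a$ is even.
The dimension $\sum n_ad_a$ is $2n$,
and the determinant $\prod\omega_{\tau_a}^{d_a}$ is $\chi$.
The parameter is \emph{generic} if all $d_a=1$.
It is determined by almost all Euler factors of its $L$-function.
The subsums of $\psi$ of even dimension form a group $\cS_\psi$
under symmetric difference.
Arthur's character $\varepsilon_\psi$ takes a subsum to the product of
$\varepsilon(\frac12,\tau_a\times\tau_b)^{\min(d_a,d_b)}$
over the $a$ inside and the $b$ outside it. It is trivial for generic $\psi$.

The localization $\psi_p$ is a representation of $W_{\bQ_p}\times SL_2\times SL_2$,
in which the second $SL_2$ carries the $[d_a]$.
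It has a packet $\Pi_{\psi_p}$ of representations of $G(\bQ_p)$,
taken up to conjugation by $O(M_p)$.
Each member $\pi_p$ defines a character $\langle\cdot,\pi_p\rangle$ of $\cS_\psi$.

Suppose that $\psi$ has infinitesimal character $\{\pm x_1,\dots,\pm x_n\}$,
with integers $x_1>\dots>x_n\geq0$.
A subsum of even dimension has infinitesimal character $\{\pm x_a\mid a\in J\}$
for a set $J$, which we call its \emph{support}.
We put $a$ and $b$ in the same \emph{block} if $x_a$ and $x_b$ occur in the same
irreducible summand of the representation $\psi_\infty$ of $W_\bR\times SL_2$.
Supports are unions of blocks,
and $\psi$ is generic exactly when each block has one element.
Put $\mu(\psi)=2$ if $x_n=0$ and all $n_ad_a$ are even, and $\mu(\psi)=1$ otherwise.

Write the real quadratic space as a sum of definite planes $P_1,\dots,P_n$
with signs $\sigma=(\sigma_1,\dots,\sigma_n)$.
Let $\pi_\sigma$ be the discrete series with Harish-Chandra parameter
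$(x_1,\dots,x_n)$ on $\prod SO(P_a)$.
Let $\cA(\sigma)$ be the space on the right of \eqref{eq:dict}, formed with $\pi_\sigma$
and with $G$ or $G'$ according to the signature.
Let $\sigma^0$ be the sign vector of the $\fw$-generic discrete series of $G(\bR)$.
Define a character $c_\sigma$ of $\cS_\psi$ in terms of supports by
$c_\sigma(J)=\prod_{a\in J}\sigma_a\sigma_a^0$.

\begin{theorem}[Arthur, Ta\"ibi]\label{thm:AMF}
As an $\cH$-module, $\cA(\sigma)=\bigoplus_\psi\cA_\psi(\sigma)$,
where $\psi$ runs over the parameters with the given infinitesimal character.
We have $\cA_\psi(\sigma)=0$ unless $\sigma$ is constant on each block of $\psi$.
In that case
\[ \cA_\psi(\sigma)\simeq\bigoplus_{(\pi_p)}
\Big(\bigotimes_p\pi_p^{\cK_p}\Big)^{\oplus\mu(\psi)}, \]
summed over the $(\pi_p)\in\prod_p\Pi_{\psi_p}$ with
$c_\sigma\prod_p\langle\cdot,\pi_p\rangle=\varepsilon_\psi$.
\end{theorem}

This is \cite[Theorem 1.5.2]{Art} and \cite[Theorem 4.0.1]{Tai19},
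combined with the description of the discrete series in Adams--Johnson packets
(\cite[Section 3]{Tai19}, \cite[Appendix A]{CR}).
Those theorems have the multiplicity $2$ whenever all $n_ad_a$ are even.
For $x_n\neq0$ they treat together the two discrete series with last entry $\pm x_n$.
An improper isometry identifies the two $\cH$-modules,
which explains our definition of $\mu$.

For $n=3$ we have $\sigma^0=(-,+,-)$, as this is the only arrangement
in signature $(2,4)$ with no compact simple root. Moreover
\begin{equation}\label{eq:signs}
\begin{array}{c|c|ccc}
\cA(\sigma)&\sigma&c_\sigma(\{1\})&c_\sigma(\{2\})&c_\sigma(\{3\})\\ \hline
S_{k,i,j}(\Gamma_K)&(+,-,-)&-1&-1&1\\
\fM_\lambda&(+,+,+)&-1&1&-1
\end{array}
\end{equation}

We shall use the following properties of the $p$-adic packets,
where $d_w=\mathrm{diag}(|w|^{1/2},|w|^{-1/2})$.
\begin{itemize}
\item[(P1)] For generic $\psi$, the members of $\Pi_{\psi_p}$ are the standard modules
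induced from an essentially tempered packet of a Levi subgroup.
The tempered packets are disjoint and compatible with unitary induction,
and the member with trivial character is $\fw$-generic
\cite[Section 1.5, Proposition 8.3.2]{Art}.
\item[(P2)] If $\psi_p$ is bounded on $W_{\bQ_p}$, then $\Pi_{\psi_p}$
is multiplicity free \cite{Moe11}. It contains the $L$-packet of
$(w,g)\mapsto\psi_p(w,g,d_w)$, compatibly with the characters
\cite[Proposition 7.4.1]{Art}.
\item[(P3)] For such $\psi_p$, each member has the extended cuspidal support
$w\mapsto\psi_p(w,d_w,d_w)$ \cite[Section 4.1]{Moe09}.
Suppose that its Jacquet module for the Levi subgroup $GL_1\times SO_{2n-2}$
contains $\rho|\cdot|^s\otimes\pi'$, with $\rho$ unitary and $s$ real.
Then $s=(a-b)/2$ for some summand $\rho\otimes\Sym^{a-1}\otimes\Sym^{b-1}$ of $\psi_p$
(M\oe glin; see \cite[Proposition 8.3]{Xu}).
\end{itemize}

\subsection{Spherical representations}
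We call $\psi_p$ \emph{minimal} if it is trivial on the first $SL_2$ and its restriction
to the inertia group is that of $1^{\oplus(2n-1)}\oplus\chi$.
We call $\psi$ minimal if all $\psi_p$ are.

For a character $\xi=(\xi_1,\dots,\xi_{n-1},\xi_0)$ of $T(\bQ_p)/T_1$,
let $I(\xi)$ be the normalized principal series.
It has a unique $\cK_p$-fixed vector $f_\xi$ with $f_\xi(1)=1$.
Let $\pi(\xi)$ be its constituent with a fixed vector.
By Lemma \ref{lem:K} and \cite{HR}, every irreducible representation
with a non-zero $\cK_p$-fixed vector is some $\pi(\xi)$. Put
\[ \phi_\xi=\bigoplus_{a=1}^{n-1}(\xi_a\oplus\xi_a^{-1})\oplus
\mathrm{Ind}_{E_p}^{\bQ_p}\big(u\mapsto\xi_0(u/\overline u)\big). \]
The $\phi_\xi$ are exactly the semisimple orthogonal representations of $W_{\bQ_p}$
of determinant $\chi$ which agree with $1^{\oplus(2n-1)}\oplus\chi$ on inertia.
For ramified $p$ the last summand is $\rho\oplus\rho\chi$,
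with $\rho$ unramified and $\rho^2=1$.

\begin{lemma}\label{lem:CS}
The representation $\pi(\xi)$ is the member of the $L$-packet of $\phi_\xi$
with trivial character.
\end{lemma}
\begin{proof}
We run the argument of Casselman and Shalika \cite{CS},
whose formula is stated for unramified groups.
For each root $\alpha$ over $\bQ_p$ we have a homomorphism
$SL_2(F_\alpha)\to G(\bQ_p)$, with $F_\alpha$ equal to $\bQ_p$ or to the field $E_p$,
which takes the integral matrices into $\cK_p$.
Let $q_\alpha$ be the order of the residue field of $F_\alpha$,
and let $t_\alpha$ be the value of $\xi\circ\alpha^\vee$ at a prime element.
By the calculation in $SL_2$, the intertwining operator for a simple root $\alpha$
takes $f_\xi$ to
\begin{equation}\label{eq:GK}
(1-q_\alpha^{-1}t_\alpha)(1-t_\alpha)^{-1}f_{s_\alpha\xi}.
\end{equation}

Let $\Omega(\xi)$ be the Jacquet integral of $f_\xi$ for $\fw$,
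with $N\cap\cK_p$ of volume $1$. It is a regular function of $\xi$.
In $SL_2(F_\alpha)$, for a character whose conductor is the ring of integers,
the corresponding integral is $1-q_\alpha^{-1}t_\alpha$.
Integrate first over the root subgroup of a simple root $\alpha$,
and apply the functional equation of the Jacquet integral of $SL_2$
together with \eqref{eq:GK}.
We find that $\Omega(\xi)/(1-q_\alpha^{-1}t_\alpha)$ is invariant under $s_\alpha$.
Hence
\[ P(\xi)=\Omega(\xi)\prod_{\alpha>0}(1-q_\alpha^{-1}t_\alpha)^{-1} \]
is invariant under the Weyl group.
Its polar divisor lies in $\bigcup_{\alpha>0}\{t_\alpha=q_\alpha\}$,
and by the longest element it lies also in
$\bigcup_{\alpha>0}\{t_\alpha=q_\alpha^{-1}\}$.
These have no common component, so $P$ is regular.
The torus part in the Iwasawa decomposition of an element of the opposite
unipotent radical is a non-negative combination of positive coroots,
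and it is trivial only for elements of $\cK_p$.
So $\Omega$, and with it $P$, is a power series with constant term $1$
in the $t_\alpha$ with $\alpha$ simple.
Invariance under the longest element now forces $P=1$.

If $\xi$ is unitary, then $\Omega(\xi)\neq0$,
so the direct summand $\pi(\xi)$ of $I(\xi)$ is $\fw$-generic.
The constituents of $I(\xi)$ form the packet of $\phi_\xi$,
and only one of them is $\fw$-generic. The assertion follows from (P1).
The same holds for the standard Levi subgroups.
In general we may take $|\xi|$ dominant.
The factors in \eqref{eq:GK} are then non-zero,
so $\pi(\xi)$ is the Langlands quotient attached to the spherical constituent
on the Levi subgroup defined by $|\xi|$. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\psi$ be generic, or let $\psi=\tau[2]\boxplus\psi'$, where $\tau$ is attached to
a holomorphic elliptic cusp form and $\psi'$ has dimension $2$.
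Then $\sum_{\pi\in\Pi_{\psi_p}}\dim\pi^{\cK_p}$ is $1$ if $\psi_p$ is minimal,
and $0$ otherwise. The member with a fixed vector has trivial character.
\end{proposition}
\begin{proof}
A standard module has a fixed vector exactly when the inducing representation has one,
that is, when it is the standard module of some $\pi(\xi)$.
So the generic case follows from (P1) and Lemma \ref{lem:CS}.

In the second case $\psi_p$ is bounded, by Deligne's theorem.
Suppose that $\pi(\xi)\in\Pi_{\psi_p}$.
By (P3), $\phi_\xi(w)=\psi_p(w,d_w,d_w)$, so the condition on inertia holds.
The parameter of $\tau_p$ occurs twice, hence it is trivial on inertia.
Thus $\tau_p$ is unramified or is $\rho\otimes\mathrm{St}$ with $\rho$ unramified.
In the latter case the only non-unitary summands of $\phi_\xi$ are
$\rho|\cdot|^{\pm1}$.
So the Langlands quotient $\pi(\xi)$ has a term
$\rho|\cdot|^{-1}\otimes\pi'$ in its Jacquet module.
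This contradicts (P3), since all summands of $\psi_p$ then have $a=b$.
Therefore $\psi_p$ is minimal.

Conversely, if $\psi_p$ is minimal, then $\phi_\xi(w)=\psi_p(w,1,d_w)$
determines $\pi(\xi)$ up to conjugation by $O(M_p)$.
By (P2) and Lemma \ref{lem:CS} it occurs once in $\Pi_{\psi_p}$,
with trivial character.
\end{proof}

\subsection{Parameters of dimension two and four}
We use the words generic and minimal, and the number $\mu$, also for $n=1$.

\begin{lemma}\label{lem:count}
$(1)$ Let $D<0$. The minimal parameters $\psi'$ of dimension $2$, determinant $\chi_D$
and infinitesimal character $\{\pm m\}$ are those induced from $\Xi_m(D)$.
The sum of $\mu(\psi')$ over them is $h_m(D)$.

$(2)$ Let $D>0$ and $x>y\geq0$.
The parameters of the eigenforms in $S_D(x+y+1,x-y+1)$ are the minimal generic $\psi''$
of dimension $4$, determinant $\chi_D$ and infinitesimal character $\{\pm x,\pm y\}$
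which have no subsum of dimension $2$.
The sum of $\mu(\psi'')$ over them is $s_D(x+y+1,x-y+1)$.
\end{lemma}
\begin{proof}
(1) An orthogonal parameter of dimension $2$ and determinant $\chi_D$ is induced from
a Hecke character $\eta$ of $\bQ(\sqrt D)$ which is trivial on $\bA^\times$.
It is minimal exactly when $\eta$ is unramified, and it determines $\{\eta,\eta^{-1}\}$.
For $m>0$ just one of these lies in $\Xi_m(D)$.
For $m=0$ both do, and they coincide exactly when $\psi'$ is a sum of two characters.
So each $\psi'$ arises from $\mu(\psi')$ elements of $\Xi_m(D)$.

(2) We apply Theorem \ref{thm:AMF} with $n=2$.
The signature is $(2,2)$, so $\sigma_1\neq\sigma_2$ and only generic parameters occur.
By Proposition \ref{prop:local}, the dimension of $\cA_{\psi''}(\sigma)$ is $\mu(\psi'')$
if $\psi''$ is minimal and $c_\sigma$ is trivial on $\cS_{\psi''}$, and $0$ otherwise.
The holomorphic discrete series is generic for $\mathbf e(\mathrm{Tr}(\beta u))$
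only if the two conjugates of $\beta$ have the same sign.
This fails for $\beta=1/\delta$. So $\sigma=-\sigma^0$,
and $c_\sigma$ is trivial exactly when there is no subsum of dimension $2$.
\end{proof}

\subsection{The common part}\label{subsec:common}
From now on $n=3$.
Write $S_\psi$ and $\fM_\psi$ for the $\psi$-parts of
$S_{k,i,j}(\Gamma_K)$ and $\fM_\lambda$.
Every parameter is in exactly one of the following cases:
\begin{itemize}
\item[(a)] $\{1\}$ is a block, and neither $\{2\}$ nor $\{3\}$ is a support;
\item[(b)] $\{1\}$ is a block, and $\{2\}$ or $\{3\}$ is a support;
\item[(c)] $1$ and $2$ lie in the same block.
\end{itemize}
In case (a) both sign vectors of \eqref{eq:signs} are constant on the blocks.
The only possible supports are $\emptyset$, $\{1\}$ and their complements,
and the two characters $c_\sigma$ agree on them.
So $S_\psi\simeq\fM_\psi$ as $\cH$-modules, by Theorem \ref{thm:AMF}.

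\subsection{The contributions $I_1$ and $I_2$}\label{subsec:I12}
In case (b) each block has one element, so $\psi$ is generic.
By Proposition \ref{prop:local}, $\dim\cA_\psi(\sigma)=\mu(\psi)$
if $\psi$ is minimal and $c_\sigma$ is trivial on $\cS_\psi$,
and otherwise $\cA_\psi(\sigma)=0$.
Let $\psi$ be minimal. From \eqref{eq:signs} we read off the following.
\[ \begin{array}{c|cc}
\text{supports with one element}&\dim S_\psi&\dim\fM_\psi\\ \hline
\{1\},\{2\},\{3\}&0&0\\
\{3\}\text{ only}&\mu(\psi)&0\\
\{2\}\text{ only}&0&\mu(\psi)
\end{array} \]
In the last two rows we can write uniquely $\psi=\psi'\boxplus\psi''$,
where $\psi'$ has dimension $2$ and $\psi''$ has no subsum of dimension $2$.
Let $\chi_{D_1}$ and $\chi_{D_2}$ be their determinants.
At infinity, the part with support $\{a\}$ has the sign character as its determinant.
This is clear if $x_a>0$, and for $x_3=0$ it follows from $\Delta<0$.
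So $D_1<0<D_2$.

At a prime dividing $\Delta$, the non-trivial character of inertia lies in only one
of the two parts.
Hence $\psi$ is minimal if and only if $D_1$ and $D_2$ are coprime and both
$\psi'$ and $\psi''$ are minimal.
Any two such parameters with complementary supports have distinct terms,
so their sum is a parameter.
Also $\mu(\psi)=\mu(\psi')\mu(\psi'')$,
because at most one of the two parts contains the eigenvalue $0$.

Now apply Lemma \ref{lem:count}.
For the second row we take $m=x_3$ and $(x,y)=(x_1,x_2)$,
which gives the weight $(k+i+j,k-2)$.
These parameters make up $S^{\rm Mi}$, and its dimension is $I_1$.
For the third row we take $m=x_2$ and $(x,y)=(x_1,x_3)$,
which gives the weight $(k+i-1,k+j-1)$.
These parameters make up $\fM^{\rm Yo}$, and its dimension is $-I_2$.

\subsection{The contribution $I_3$}
In case (c) we have $x_1=x_2+1$, that is, $k=4$.
The vector $(+,-,-)$ is not constant on the blocks, so $S_\psi=0$.
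The term $\tau[d]$ of $\psi$ which contains $x_1\geq2$ has $d>1$.
There are three possibilities.

(i) $\tau$ is a character and $d=5$. Then $\lambda=0$,
and almost all local components are one dimensional.
By strong approximation the forms in $\fM_\psi$ factor through the spinor norm.
Every positive rational number is a spinor norm of $G'(\bQ)$,
so they are constant by Lemma \ref{lem:K}.
The constants do have a parameter of this kind, namely $1[5]\boxplus\chi_\Delta$.

(ii) $\tau$ is on $GL_2$ and $d=3$.
Each character of inertia occurs in $\psi_p$ with multiplicity divisible by $3$.
For $p\mid\Delta$ this is not so for any $\phi_\xi$.
As $\tau$ is dihedral, $\psi_p$ is bounded, and $\fM_\psi=0$ by (P3).

(iii) $\psi=\tau[2]\boxplus\psi'$, where $\tau$ is attached to a newform of weight
$2x_1=i+j+4$ with trivial character and $\psi'$ has support $\{3\}$.
By Proposition \ref{prop:local}, $\fM_\psi=0$ unless $\psi$ is minimal.
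This means that $\tau$ has level one and $\psi'$ is minimal with determinant $\chi_\Delta$.
Then the local root number of $\tau\times\psi'$ at $p$ is $\chi_{\Delta,p}(-1)$,
and the product of these is $-1$.
At infinity the root number is $\sqrt{-1}^{\,4x_1}=1$, since $x_1-\frac12>x_3$.
So $\varepsilon_\psi(\{3\})=-1$, which agrees with the last row of \eqref{eq:signs}.
Therefore $\dim\fM_\psi=\mu(\psi)=\mu(\psi')$.
By Lemma \ref{lem:count}(1), the sum of these dimensions is
$h_{x_3}(\Delta)\dim S_{i+j+4}(SL_2(\bZ))$.

Thus case (c) accounts for $\fM^{\rm deg}$, whose dimension is $-I_3$.
Together with subsections \ref{subsec:common} and \ref{subsec:I12},
this proves Theorem \ref{thm:corr}, and hence Theorem \ref{thm:main}. \qed

\section{Numerical examples}\label{sec:ex}

For $\Delta=-3,-4,-7,-8,-11,-23$ the set $Y$ contains one dominant weight.
Its stabilizer has type $E_6$, $D_6$, $A_6$, $D_5+A_1$, $D_5$, $A_4+A_1$ respectively.
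For $\Delta=-19$ there are two, with stabilizers of types $D_5$ and $A_5$.
From \eqref{eq:molien} and Theorem \ref{thm:corr} we get the following values of
$\dim S_k(\Gamma_K)$.

\begin{center}\small\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c|ccccccccccccccccc|}\hline
$\Delta\backslash k$&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline
$-3$&0&0&0&0&0&1&1&0&1&1&1&1&2&1&3&2&3\\
$-4$&0&0&0&0&1&0&2&0&2&0&3&0&5&0&6&0&9\\
$-7$&0&0&0&1&1&1&2&2&2&2&4&4&6&5&8&8&11\\
$-8$&0&0&1&0&2&1&3&1&5&1&7&3&10&4&14&6&19\\
$-11$&0&1&1&1&2&3&4&4&6&6&9&10&13&14&19&19&26\\ \hline
$-19$&1&2&2&3&5&7&10&11&15&18&24&28&36&41&51&59&73\\
$-23$&0&1&2&3&5&7&10&13&18&20&30&38&48&56&76&86&111\\ \hline
\end{tabular}
\end{center}

After adding $\dim M_k(SL_2(\bZ))$ for the non-cuspidal forms,
the first three rows agree with the Hilbert series in \cite[Section 2]{IW}.
So do the rows for $\Delta=-8$ and $-11$, once a term $X^{19}$, respectively $X^{14}$,
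is added to the numerators printed there.
These appear to be misprints: the printed numerators take the values $11$ and $35$
at $X=1$, whereas the volume formula of \cite{IW} requires $12$ and $36$.

In the vector valued case, for $\Delta=-3$ we find
$\dim S_{k,1,1}(\Gamma_K)=1,1,1,2$ for $k=13,14,15,16$.
The form with $k=14$ is of Miyawaki type.

\end{document}
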